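\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\bP}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The end of stochastic Loewner evolution\\ in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how radial stochastic Loewner evolution in a circularly slit disk ends. For every $\kappa>0$ and every number of slits, the growing compacts are generated by a curve that is continuous up to and including the lifetime of the driving diffusion. The curve tends to the origin, or ends at a point of a slit, or swallows a slit without touching any. The first alternative has positive probability exactly for $\kappa\le4$, and the third exactly for $4<\kappa<8$. Each slit is hit with positive probability for all $\kappa$, which answers a question of Bauer and Friedrich.
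\end{abstract}

\section{Introduction}

Schramm's $SLE_\kappa$ \cite{Sch} is a random family of growing compacts in a simply connected domain. It is generated by a curve, which is simple for $\kappa\le 4$ and space-filling for $\kappa\ge8$ \cite{RS,LSW}. In the radial case the curve converges to its interior target \cite{L13}. Bauer and Friedrich \cite{BF04,BF06} extended the radial process to $n$-connected domains. Their $n$-$SLE_\kappa$ is driven by a diffusion on moduli space, the Schiffer diffusion, which may have a finite lifetime $\tau$. Their phase transitions describe the compacts at times $t<\tau$. They left open whether a slit can be hit in finite time \cite[Remark 2]{BF04}.

Later work has mostly treated the chordal counterpart, whose foundations are in \cite{CFR,CF}. Chen, Fukushima and Suzuki \cite{CFS} compared it with ordinary $SLE_\kappa$ up to a hitting time, and so obtained a curve before the lifetime. For $\kappa=6$ they identified it with $SLE_6$. Murayama \cite{Mu} proved that at a finite lifetime the distance between the driving point and the moving slits tends to zero, and proposed touching and swallowing as the two mechanisms. For $\kappa\ne6$ these results do not decide which mechanisms occur, or whether the curve has an endpoint. The closest result of that kind is due to Zhan \cite{Z06}, who showed that annulus $SLE_\kappa$ converges to a point of the inner boundary. That process has one hole and no marked point, so it has only one way to end.

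We settle these questions for radial $n$-$SLE_\kappa$, for all $n$ and $\kappa$; see Theorem \ref{T:main}. The proof has three parts. First, the square integral of the drift relative to radial $SLE_\kappa$ is bounded by the growth of the capacities of the slits. Second, a slit that rises well above the boundary near the driving point captures the curve with probability bounded below. Here we use the strip coordinates and adapt the no-return argument of \cite[Section 3]{Z06}. Third, the capacities stay bounded as long as the slits lie flat along the boundary. An induction over scales joins the last two parts.

\section{Komatu-Loewner equation}

Let $D$ be the unit disk $\D$ with $N=n-1\ge1$ disjoint concentric circular slits $S_1,\dots,S_N$ removed, and let $S$ be their union. Positive constants $c,C$ may change from line to line. They depend only on $D$ and $\kappa$ unless we say otherwise.

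We use the coordinate $w=-i\ln z$. The disk becomes a half-cylinder with boundary $\R/2\pi\mathbb Z$, the origin becomes $i\infty$, and the slits become horizontal. Distances are measured on the cylinder, and $u(w)=\Im w$.

We recall the following from \cite{BF04,BF06}. The canonical maps $G_t:D\setminus K_t\to D_t$ onto slit domains solve
\begin{equation}\label{E:KL}
\partial_tG_t=V_t(G_t),\qquad V_t(w)=\cot\frac{w-\theta_t}{2}+k_t+O(w-\theta_t),
\end{equation}
where $\theta_t$ is the driving function and $k_t$ is real. The function $iV_t$ maps $D_t$ conformally onto a right half-plane with vertical slits, and $iV_t(i\infty)=1$. The tips of the slits $S_j(t)$ of $D_t$ move with velocity $V_t$. We usually drop the index $t$, and we also write $u$ for $\Im G_t$ in other coordinates.

The function $f=-\Im V$ is positive and takes a constant value $f_j$ on $S_j(t)$. The height $y_j$ of this slit satisfies $\dot y_j=-f_j$. Put $y^*=\max_j y_j$ and $Y=y^*(0)$, and let
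\[
d_j=\operatorname{dist}(\theta,S_j(t))\ge y_j,\qquad d=\min(1,d_1,\dots,d_N).
\]
Both $u$ and $f$ are constant on each slit and have zero flux through a curve surrounding it. Harmonic functions with these two properties obey the maximum principle as though the slits were absent.

The Poisson kernel of the cylinder without slits is
\[
f^\circ(w;x)=\frac{\sinh\Im w}{\cosh \Im w-\cos(\Re w-x)},\qquad f^\circ=f^\circ(\cdot\,;\theta).
\]
Let $\omega_j$ be the harmonic measure of $S_j(t)$ in $D_t$, and $q_j(x)$ its inner normal derivative at $x\in\R$. Primes denote $x$-derivatives, and an omitted argument is $\theta$. Let $\bP_{ij}=\int\nabla\omega_i\cdot\nabla\omega_j$ be the period matrix. Its row sum $\lambda_j=\sum_i\bP_{ij}$ is the flux of $\omega_j$ into $\R$. Write ${\bf f}=(f_j)$, ${\bf q}=(q_j)$ and $\Gamma=\sum_jf_jq_j$.

\begin{lemma}\label{L:var}
We have
\begin{equation}\label{E:var}
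\bP{\bf f}=2\pi{\bf q},\qquad \dot\bP=2\pi{\bf q}{\bf q}^T,\qquad \frac{d}{dt}\ln\det\bP=\Gamma,
\end{equation}
and
\begin{equation}\label{E:q}
\partial_tq_j(x)|_{x=\theta}=-q_j''-kq_j'+\Gamma q_j .
\end{equation}
\end{lemma}

\begin{proof}
The Poisson kernel of $D_t$ at $\theta$, normalized like $f^\circ$, is $f-\sum_i f_i\omega_i$. By Green's formula its flux into $S_j(t)$ is $2\pi q_j$, which gives the first identity. Hadamard's formula (see \cite{Schiffer,BF06,Z08}) reads
\[
\partial_t(\omega_j\circ G_t)=-q_j\Big(f-\sum_if_i\omega_i\Big)\circ G_t .
\]
Taking fluxes gives the second identity, and the third follows. Near $\theta$ write $\omega_j=\Im R_j$ with $R_j$ analytic and real on $\R$. Up to a real constant, Hadamard's formula becomes
\[
\partial_tR_j(w)=\big(q_j-R_j'(w)\big)V(w)+q_j\sum_if_iR_i(w).
\]
The coefficient of $w-\theta$ is \eqref{E:q}.
\end{proof}

Thus $\bP$ increases, both entrywise and as a quadratic form. In particular $\lambda_j\ge c$, and the negative entries $\bP_{ij}$, $i\ne j$, are bounded. Moreover $\bP$ stays bounded whenever $\int\Gamma\,dt<\infty$.

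\begin{lemma}\label{L:est}
The following hold at all times.
\begin{enumerate}
\item[(i)] $|k|\le C/d$. Outside the disk $B(\theta,3d/4)$ we have $|V|\le C/d$ and $f\le Cu/d^2$.
\item[(ii)] $y^*(t)\le Ye^{-ct}$.
\item[(iii)] The length of $S_j(t)$ is at least $cy_j$.
\item[(iv)] There is $\Lambda_0\ge2$ such that no annulus $\{r<|w-w_0|<\Lambda_0r\}$ embedded in the half-cylinder is crossed by two slits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two bounds are radial versions of estimates in \cite{Mu}. Put $\zeta=i\cot((w-\theta)/2)$. By reflection, $iV=\zeta+ik+O(1/\zeta)$ is univalent on $|\zeta|>R=C/d$. Hence its values on $|\zeta|\le R$ lie within $2R$ of $ik$. One of these values is $1$, taken at $\zeta=1$. This bounds $k$, and it bounds $V$ outside $B(\theta,d/2)$. Since $f$ vanishes on $\R\setminus\{\theta\}$, reflection gives $f\le Cu/d^2$ on $|w-\theta|=3d/4$. Now apply the maximum principle.

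(ii) As $f(i\infty)=1$, Harnack's inequality gives $f\ge c$ at height $Y+1$. So $f\ge cu$ below that height, and $\dot y_j\le-cy_j$.

(iii) Deleting the other slits increases $\lambda_j$. If the length is $\ell\le y_j/2$, this gives $c\le\lambda_j\le C/\ln(y_j/\ell)$.

(iv) Fix a smooth function on $\overline\D$ that equals $1$ near $S_j$ and $0$ near the other slits. Transported to $D_t$, it has energy at most $C$. If $S_j(t)$ and another slit cross the annulus, its energy is at least $c\ln\Lambda_0$.
\end{proof}

\section{Diffusion on moduli space}

In the forward-time form of \cite{BF06}, the Schiffer diffusion consists of the motion of the slits together with
\begin{equation}\label{E:SDE}
d\theta_t=k_t\,dt+\sqrt\kappa\,dB_t .
\end{equation}
It is defined up to its exit time $\tau$ from moduli space. The compacts $K_t$, $t<\tau$, form radial $n$-$SLE_\kappa$. We write $\PP$ for its law and $\F_t$ for the filtration of $B$.

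\begin{theorem}\label{T:main}
Let $n\ge2$ and $\kappa>0$. Almost surely $n$-$SLE_\kappa$ is generated by a curve $\gamma$ that is continuous on the closed interval $[0,\tau]$, and exactly one of the following holds.
\begin{enumerate}
\item[$(a)$] $\tau=\infty$, $\gamma(\tau)=0$, and $\gamma$ does not meet $S$.
\item[$(b_j)$] $\tau<\infty$, $\gamma(\tau)\in S_j$, and $\gamma[0,\tau)$ does not meet $S$. Here $1\le j\le N$.
\item[$(c)$] $\tau<\infty$, $\gamma[0,\tau]$ does not meet $S$, and some slit is separated from $0$ in $\D\setminus\gamma[0,\tau]$.
\end{enumerate}
Each $(b_j)$ has positive probability for every $\kappa$. The event $(a)$ has positive probability if and only if $\kappa\le4$, and $(c)$ if and only if $4<\kappa<8$.

Up to parametrization, the law of $\gamma[0,\tau]$ restricted to $(a)\cup(c)$ is equivalent to that of stopped radial $SLE_\kappa$ in $\D$, restricted to the same event. Restricted to $(b_j)$, it is absolutely continuous with respect to annulus $SLE_\kappa$ in $\D\setminus S_j$.
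\end{theorem}

The proof occupies the rest of the paper.

\begin{remark}
In particular $0<\PP(\tau=\infty)<1$ for $\kappa\le4$, and $\tau<\infty$ almost surely for $\kappa>4$. For $\kappa\ge8$ the curve almost surely ends on a slit.
\end{remark}

We use two further uniformizations of the same hulls. In the \emph{disk picture}, $F$ maps $\D\setminus K_t$ onto $\D$. In the \emph{$j$-th annulus picture}, $F$ maps $\D\setminus(K_t\cup S_j)$ onto an annulus of modulus $p_j(t)$, which in logarithmic coordinates is a periodic strip of height $p_j(t)$. The hulls grow locally, by \eqref{E:KL} and Lemma \ref{L:est}(i). So in a suitable time $s$ each picture is a Loewner chain $\partial_sF=X(F-W)$ with a continuous driving function $W$ \cite{L05,Z04}. In the disk picture $X(w)=\cot(w/2)$. In the annulus picture $p=p_j(0)-s$ and, by \cite[Section 2]{Z06},
\begin{equation}\label{E:H}
X(w)=\frac\pi p\lim_{M\to\infty}\sum_{|m|\le M}\coth\frac{\pi(w+2\pi m)}{2p}-\frac wp .
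\end{equation}
Radial and annulus $SLE_\kappa$ are the chains with $W=\sqrt\kappa B$.

Let $h=G\circ F^{-1}$. The following computation is standard; compare \cite{BF06,CFS}. We have $\theta=h(W)$, $dt=h'(W)^2ds$ and $\partial_sh(w)=h'(W)^2V(h(w))-h'(w)X(w-W)$. Since $X$ is odd with residue $2$, letting $w\to W$ gives $\partial_sh(W)=h'(W)^2k-3h''(W)$. By It\^o's formula, in either picture,
\begin{equation}\label{E:W}
dW=\sqrt\kappa\,d\widetilde B_s+b\,ds,\qquad b=\Big(3-\frac\kappa2\Big)\frac{h''(W)}{h'(W)},
\end{equation}
with a Brownian motion $\widetilde B$.

Consider the disk picture. By Koebe's theorem,
\[
|b|\le \frac{C}{\min(1,\operatorname{dist}(W,F(S)))}.
\]
Girsanov's theorem therefore provides the curve on $[0,\tau)$. In the coordinate $z$, the maps $h$ and $h^{-1}$ are analytic on $|z|<e^{-Y}$, so Schwarz's lemma gives $|t-s|\le Y$. Let $s^*$ be the value of $s$ corresponding to $\tau$. Then $s^*$ is the first time at which the disk hull meets $S$, or $\infty$ if there is none. Indeed, suppose that $s^*<\infty$ and $\operatorname{dist}(W,F(S))$ stays bounded below. Then $b$ is bounded and the chain extends to $s^*$ with a hull disjoint from $S$. So $D_t$ converges in moduli space, contrary to the definition of $\tau$.

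Define the events
\begin{align*}
\G_0&=\Big\{\textstyle\sum_j1/p_j\text{ is bounded on }[0,\tau)\Big\},\\
\G_j&=\Big\{p_j\to0\text{ as }t\nearrow\tau,\text{ and }\textstyle\int b^2ds<\infty\text{ in the $j$-th annulus picture}\Big\},
\end{align*}
and let $\G=\G_0\cup\dots\cup\G_N$. By the Dirichlet principle $2\pi/p_j\le\bP_{jj}$, so $\G_0$ holds whenever $\bP$ stays bounded. Our main task is to show that $\PP(\G)=1$. We first describe the law on $\G_0$.

\begin{lemma}\label{L:univ}
Let $\varphi(\zeta)=\zeta+O(1/\zeta)$ be univalent on a domain whose complement consists of $M$ continua of diameter at most $\delta$. Then $|\varphi(\zeta)-\zeta|\le C_M\delta$ on the whole domain.
\end{lemma}

\begin{proof}
Cover the continua by $M$ closed disks of radius $\delta$. Whenever the doubles of two disks meet, replace the pair by the larger one dilated by $5$. We end with disks of radii $r_i\le5^M\delta$ whose doubles are disjoint. Let $\Omega$ be the exterior, with $\infty$ included, of the concentric circles of radii $3r_i/2$.

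Suppose that $g$ is analytic on $\overline\Omega$, vanishes at $\infty$, and has oscillation at most $\eta$ on each circle. Then $|g|\le M\eta$, because the boundary of the bounded connected set $g(\Omega)$ is covered by $M$ sets of diameter at most $\eta$.

The map $\varphi$ sends the outside of each circle to the outside of its image, so it preserves the orientation of each circle. Hence $\ln\varphi'$ is single-valued on $\Omega$. By Koebe's theorem its oscillation on each circle is bounded, so $|\ln\varphi'|\le C_M$. It follows that $\varphi(\zeta)-\zeta$ has oscillation at most $C_M\delta$ on each circle, which proves the claim on $\overline\Omega$. Points inside a circle are mapped inside its image, so the claim holds there too.
\end{proof}

Let $\QQ$ be the law of radial $SLE_\kappa$ stopped at $s^*$, and $E$ the event that its curve on $[0,s^*]$ does not meet $S$.

\begin{proposition}\label{P:cap}
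In the disk picture, $b^2\,ds\le C\,d\big(\sum_j1/p_j\big)$. The measures $\PP|_{\G_0}$ and $\QQ|_E$ are equivalent.
\end{proposition}

\begin{proof}
Put $\zeta=i\cot((w-W)/2)$, and let $\phi_j$ be the map from the disk picture to the $j$-th annulus picture. Then $-dp_j=\phi_j'(W)^2ds$. By reflection, $\zeta\circ\phi_j^{-1}$ is univalent on a disk of radius $\min(p_j,\pi)\ge cp_j$. It has a pole of residue $2i\phi_j'(W)$ at the centre, and it omits the image of $S_j$ and its mirror image. These continua therefore have diameter at most $C\phi_j'(W)/p_j$.

Apply Lemma \ref{L:univ} to
\[
\varphi(\zeta)=ih'(W)\cot\frac{h(w)-\theta}2+i\frac{h''(W)}{h'(W)}=\zeta+O(1/\zeta).
\]
The point $\zeta=1$ corresponds to $w=i\infty$, so $\varphi(1)=h'(W)+ih''(W)/h'(W)$. Hence $|b|\le C\sum_j\phi_j'(W)/p_j$, which gives the first claim.

Stop when $\sum_j1/p_j$ reaches $M$, or at $s^*$ if that comes first. Up to this time, which may be infinite, $\int b^2ds\le CM$. By Girsanov's theorem the stopped laws are equivalent. Letting $M\to\infty$ shows that $\PP|_{\G_0}$ and $\QQ|_{\G_0}$ are equivalent. Under $\QQ$ the curve is continuous on $[0,s^*]$, also when $s^*=\infty$ \cite{L13}. Since $p_j\to0$ exactly when the distance from the hulls to $S_j$ tends to $0$, we have $\G_0=E$ almost surely under $\QQ$.
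\end{proof}

\section{Capture by a slit}

In the $j$-th annulus picture write $p=p_j$ and use the coordinate $Z=(F-W)/p$. The strip now has height $1$ and period $2\pi/p$. Let $\mathcal R(L)=\{|\Re Z|<L,\ 0<\Im Z<1\}$.

\begin{lemma}\label{L:noreturn}
There is $L_0$ with the following property. Suppose that at a stopping time $T<\tau$, for some $L\ge L_0$, the rectangle $\mathcal R(L)$ is embedded in the annulus, contains neither the origin nor a point of another slit, and $u\le e^{2L}y_j$ on it. Then $\PP(\G_j\mid\F_T)\ge1/2$.
\end{lemma}

\begin{proof}
We use the time $\sigma=1/p-1/p(T)$ and the process $\widetilde W=\int_T dW/p$. Note that $p\le\pi/L$. Let $x=\min(\Re Z,2\pi/p-\Re Z)$. When $x\ge1$, formula \eqref{E:H} gives $X(pZ)=(\pi-pZ)/p+O(e^{-\pi x}/p)$. Hence
\begin{align*}
dZ&=(\pi+O(e^{-\pi x}))\,d\sigma-d\widetilde W,\\
d(2\pi/p-Z)&=(\pi+O(e^{-\pi x}))\,d\sigma+d\widetilde W .
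\end{align*}
Run the process as long as
\begin{equation}\label{E:boot}
|\widetilde W_\sigma|\le L/8+\sigma\qquad\text{and}\qquad y_j\ge\tfrac12e^{-\sigma}y_j(T).
\end{equation}
For large $L_0$, every point that starts outside $\mathcal R(L)$ then satisfies $x\ge 7L/8+\sigma$. So $\mathcal R_\sigma=\mathcal R(7L/8+\sigma)$ contains only points that started in $\mathcal R(L)$. In particular, the origin and the other slits stay outside it.

Since $u$ decreases along the flow, $\hat u=u/y_j$ is harmonic on $\mathcal R_\sigma$ and at most $2e^{2L+\sigma}$ there. It equals $0$ on the bottom side and $1$ on the top. By separation of variables, near $Z=0$ the function $\hat u-\Im Z$ and its first two derivatives are
\[
O\big(e^{2L+\sigma}e^{-\pi(7L/8+\sigma)}\big)=O(e^{-L/2-2\sigma}).
\]
Regard $h$ as a function of $Z$, so that $\Im h=y_j\hat u$. We obtain
\begin{equation}\label{E:small}
h'(0)\le2y_j,\qquad |h''(0)/h'(0)|\le Ce^{-L/2-2\sigma}.
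\end{equation}

The second condition in \eqref{E:boot} cannot be the first to fail. Summing the equations $\bP{\bf f}=2\pi{\bf q}$ gives $\lambda_jf_j\le2\pi\sum_iq_i$. The functions $\omega_j$ and $\sum_i\omega_i$ are harmonic on $\mathcal R_\sigma$, take values in $[0,1]$, and equal $0$ on the bottom and $1$ on the top. Hence $\lambda_j\ge cL$ and $\sum_iq_i\le C/h'(0)$. Therefore
\[
-\frac{dy_j}{d\sigma}=f_jh'(0)^2\le \frac{Cy_j}{L}\le y_j .
\]

By \eqref{E:W} and \eqref{E:small}, $\widetilde W$ is $\sqrt\kappa$ times a Brownian motion, plus a drift bounded by $Ce^{-L/2-2\sigma}$. For large $L_0$, with probability at least $1/2$ the first condition in \eqref{E:boot} never fails. On this event the hull stays away from the origin and the other slits, so the evolution continues until $p=0$. The drift is square integrable, so $\G_j$ holds.
\end{proof}

For $A\ge1$, call the slit $S_j(t)$ \emph{$A$-exposed} if $d_j\le A\min(y_j,d)$.

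\begin{proposition}\label{P:capture}
For every $A$ there is $c_A>0$ such that, for every stopping time $T$, we have $\PP(\G\mid\F_T)\ge c_A$ on the event that $T<\tau$ and some slit is $A$-exposed at time $T$. Moreover $\PP(\G_j)>0$ for each $j\ge1$.
\end{proposition}

\begin{proof}
We show that the hypotheses of Lemma \ref{L:noreturn} are reached with probability bounded below. If not, take a sequence of configurations $(D_T,\theta_T)$, each with an $A$-exposed slit, along which this probability tends to $0$. Translate so that $\theta_T=0$ and magnify by $1/d$. Along a subsequence $d$ converges, and each slit either converges locally to a horizontal set, possibly a point, or leaves every compact set.

\emph{A path to a slit.} By Lemma \ref{L:est}(iii), the limit of the exposed slit has positive height and positive length. Among all such limits choose one of least height $y\le A$, and on it a point $w_0$ that is not a limit of tips. Among the slits whose limits contain $w_0$, let $S_j$ be the lowest, passing to a subsequence again. Below height $y$ the limit slits are points or subsets of $\R$, at distance at least $1$ from $0$. So there is a smooth simple arc $\Upsilon$ from $0$ to $w_0$ which stays below height $y$, avoids the limit slits, and ends with a vertical segment. We also write $w_0$ for the nearest point of $S_j$. Fix $r_0$ so small that the half-disk of radius $r_0$ below $w_0$ meets no other slit, and meets $\Upsilon$ only in the vertical segment.

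Fix $r\ll r_0$, and restart the process in the disk picture of $D_T$. Suppose that $W$ stays uniformly close to the driving function of $\Upsilon$ until the arc reaches height $y-r/2$. By continuity of the Loewner flow, the hull then stays within $r/10$ of that part of $\Upsilon$ and reaches height $y_j(T)-r$, while the images of the slits stay away from $W$. These statements are uniform along the sequence, since the magnified Loewner vector fields converge. The drift $b$ is thus uniformly bounded. By Girsanov's theorem this event has probability bounded below, for fixed $r$. Let $T'$ be the time at which the hull first reaches height $y_j(T)-r$.

\emph{The rectangle.} For $2r\le\rho\le r_0$, the circle $|w-w_0|=\rho$ contains a left and a right arc running down from $S_j$ to the hull. Each has angle at most $\pi/2+Cr/\rho$. The two arcs with $\rho=r_0$ cut off a region $U$ inside the union of the half-disk and the $r/10$-neighbourhood of $\Upsilon$. So $U$ lies below $S_j$ and contains no other slit. The tip of the curve lies between the two arcs with $\rho=2r$.

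On each side, the extremal distance between the innermost and outermost arcs is at least $\frac2\pi\ln\frac1r-C$, where $C$ now depends on $r_0$. In the $j$-th annulus picture all these arcs cross the strip. By Ahlfors' distortion theorem \cite{Ah}, the image of $U$ contains $\mathcal R(L)$ with $L=\frac2\pi\ln\frac1r-C$.

\emph{The bound on $u$.} Let $u_T$ and $u_{T'}$ denote $u$ at the two times, as functions on $D_T$ minus the new hull. On $U$ we have $u_{T'}\le u_T\le y_j(T)\le A+1$. The difference $u_T-u_{T'}$ is bounded, vanishes on $\R$, and is at most $y_j(T)-r$ on the hull. The maximum principle gives $y_j(T')\ge r$. Hence $u_{T'}\le(A+1)r^{-1}y_j(T')$ on $U$. Since $e^{2L}=cr^{-4/\pi}$ and $4/\pi>1$, the hypotheses of Lemma \ref{L:noreturn} hold at $T'$ if $r$ is small. This contradicts the choice of the sequence.

In the initial domain $D$, every slit can be reached from below by such an arc. The same construction therefore gives $\PP(\G_j)>0$.
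\end{proof}

\section{Flat slits}

Call $S_i(t)$ \emph{$\eps$-flat} if $y_i\le\eps d_i$. Let $I$ be a nonempty set of indices whose slits are $\eps$-flat, with $\eps$ small. Then $\theta$ does not lie beneath any of these slits. Let $d_+$ and $d_-$ be the distances from $\theta$, in the positive and negative directions along $\R/2\pi\mathbb Z$, to the vertical projection of $\bigcup_{i\in I}S_i(t)$.

\begin{lemma}\label{L:tips}
Let $1-4/\kappa<\alpha<1$ and $\alpha\ne0$. There are $\eps,c>0$, depending also on $\alpha$, such that the drift of
\[
\Phi_\alpha=(d_+^\alpha+d_-^\alpha)/\alpha
\]
is at least $cd^{\alpha-2}$ whenever $d\le\eps$, the slits in $I$ are $\eps$-flat, and the other slits are at distance at least $d/\eps$ from $\theta$.
\end{lemma}

\begin{proof}
Let $w_+$ be a tip realizing $d_+$. We first claim that for fixed $\Lambda$, uniformly over configurations with $d_+\le\Lambda d$,
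\begin{equation}\label{E:tip}
\Re V(w_+)-k=2/d_++o(1/d)\qquad\text{as }\eps\to0 .
\end{equation}
Take a sequence of configurations with $\eps\to0$ and put $v(w)=d\,(V(\theta+dw)-k)$. In these coordinates $w_+=x+iy$, where $1-\eps\le x\le\Lambda$ and $y\to0$. Near $w_+$ there are no slits to the left of the line $\Re w=x$.

By Lemma \ref{L:est}(i), $|v|\le C$ and $|\Im v|\le C|\Im w|$ for $|w|\ge3/4$. In compact sets the slits tend to $\R$. So every subsequential limit of $v$ extends analytically across $\R\setminus\{0\}$, is bounded at infinity, and equals $2/w+O(w)$ near $0$. The limit is thus $2/w$. In particular $v(x-\eta)-2/(x-\eta)\to0$ for small fixed $\eta>0$. The bound on $\Im v$ also gives $|v'|\le C$ on the real axis near $x$. Hence $v(x)-2/x\to0$.

It remains to compare $v(w_+)$ with $v(x)$. There are only $2N$ tips, so we can choose $r\ge y\Lambda_0^{-2N-1}$ such that the annulus $\{r<|w-w_+|<\Lambda_0r\}$ lies in $B(w_+,y)$ and contains no tip. A slit that meets this annulus crosses it, and does so on the right only. By Lemma \ref{L:est}(iv) there is at most one such slit.

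The univalent map $v$ sends $B(w_+,y)$, minus the slits, into a rectangle of area $Cy$. By the length-area inequality, some circle $|w-w_+|=\rho$ with $r<\rho<2r$ has an image of length at most $C\sqrt y$. This circle is cut at most once, so the oscillation of $v$ on it is at most $C\sqrt y$. Since $\Re v$ has zero normal derivative on the slits, the maximum principle gives
\[
|\Re v(w_+)-\Re v(w_+-\rho)|\le C\sqrt y .
\]
The vertical segment from $w_+-\rho$ to $x-\rho$ is at distance at least $\rho\ge cy$ from the slits, and $|\Im v|\le Cy$ in its $\rho$-neighbourhood. So $|v'|\le C$ on it, and $|v(w_+-\rho)-v(x)|\le Cy$. This proves \eqref{E:tip}.

Now $\theta+d_+$ is the minimum of finitely many $C^1$ functions of $t$. So for almost every $t$ the drift of $d_+^\alpha/\alpha$ is
\[
d_+^{\alpha-1}(\Re V(w_+)-k)-\tfrac\kappa2(1-\alpha)d_+^{\alpha-2}.
\]
If $d_+\le\Lambda d$, this equals $(2-\frac\kappa2(1-\alpha)+o(1))d_+^{\alpha-2}$, and the constant is positive. If $d_+>\Lambda d$, its absolute value is at most $C\Lambda^{\alpha-1}d^{\alpha-2}$. The same holds for $d_-$, and $d/2\le\min(d_+,d_-)\le d$. Choose $\Lambda$ large and then $\eps$ small.
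\end{proof}

For larger $\kappa$ we use a bounded quantity instead. Put $\nu(x)=\sum_{i\in I}y_iq_i(x)$. Since $\sum_iy_i\omega_i\le u$, we have $0\le\nu\le1$.

\begin{lemma}\label{L:nu}
Let $\kappa>8/3$. There is $\eps>0$ such that, if the slits in $I$ are $\eps$-flat and the others are at distance at least $\rho$ from $\theta$, then the drift of $\nu(\theta)$ is at least $c\Gamma-Cy^*-C_\rho$. If $I$ contains all the slits, we may take $C_\rho=0$.
\end{lemma}

\begin{proof}
By \eqref{E:q} and \eqref{E:SDE},
\[
dq_j=\sqrt\kappa\,q_j'\,dB+\big((\tfrac\kappa2-1)q_j''+\Gamma q_j\big)\,dt .
\]
(The vanishing of the second derivative term at $\kappa=2$ is familiar from loop-erased random walk \cite{Z08}.) Since $\dot y_j=-f_j$, the drift of $\nu$ is at least $(\frac\kappa2-1)\nu''-\Gamma$.

Let $e$ be the normal derivative at $\theta$ of harmonic measure on the slits of $D_t$. Let $e^I$ be the same measure in the cylinder with only the slits in $I$, and put $\Gamma^\circ=\int f^\circ de^I$. We prove that, for any $\eta>0$ and sufficiently small $\eps$,
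\begin{equation}\label{E:two}
\Gamma\le\Gamma^\circ+C_\rho,\qquad \nu''\ge(3-\eta)\Gamma^\circ-C_\eta y^*-C_\rho .
\end{equation}
This suffices, because $3(\kappa/2-1)>1$.

\emph{First inequality.} Let $H$ be the bounded harmonic function on $D_t$ that equals $f^\circ$ on the slits and $0$ on $\R$. Then $f^\circ-H$ is the Poisson kernel of $D_t$. By Green's formula, $H$ has energy $2\pi\int f^\circ de$, and its Dirichlet inner product with $\omega_j$ is $2\pi q_j$. By \eqref{E:var}, its orthogonal projection onto the span of the $\omega_j$ is $\sum_j f_j\omega_j$, which has energy $2\pi\Gamma$. So $\Gamma\le\int f^\circ de$. On the slits in $I$ we have $e\le e^I$, and the other slits contribute at most $C_\rho$.

\emph{Second inequality.} Write $\psi=\sum_{i\in I}y_i\omega_i$ as the Green potential, in the cylinder without slits, of a signed measure $m$ on the slits. Then $\nu(x)=\int f^\circ(w;x)\,m(dw)$. On a slit $S_j(t)$ with $j\notin I$, the measure $m$ is negative and has the bounded total mass $\frac1{2\pi}\sum_{i\in I}y_i\bP_{ij}$. These slits contribute at most $C_\rho$ to $|\nu''|$.

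In the cylinder with only the slits in $I$, let $\mu$ be harmonic measure seen from $i\infty$. The function $u-\psi$ dominates the Green function of this domain with pole $i\infty$, and both vanish on the slits in $I$. Comparing normal derivatives gives $m\ge\mu$ on these slits.

Put $\chi=f^\circ/u$, $\xi=\Re w-\theta$ and $\Delta=\cosh\Im w-\cos\xi$. On an $\eps$-flat slit we have $\chi=(1+O(\eps^2))/\Delta$ and
\[
\frac{\partial_x^2f^\circ}{f^\circ}=\frac{2\sin^2\xi}{\Delta^2}-\frac{\cos\xi}\Delta=\frac{2+\cos\xi+O(\eps^2)}{\Delta}.
\]
This is positive, and it is at least $(3-C\eps^2)\chi-1$. Hence
\begin{equation}\label{E:mu}
\nu''\ge\int\big((3-C\eps^2)\chi-1\big)f^\circ\,d\mu-C_\rho .
\end{equation}

Consider Brownian motion in the cylinder without slits, started at $\theta$ and conditioned by the harmonic function $u$ to go to $i\infty$. On the event that it visits the slits in $I$, let $w_1$ and $w_2$ be the points of its first and last visits. Then $w_1$ has the sub-probability law $u\,de^I$, and by time reversal $w_2$ has the law $f^\circ d\mu$. Thus $\Gamma^\circ=\int\chi u\,de^I$ is the expectation of $\chi(w_1)$, and $\int\chi f^\circ d\mu$ is that of $\chi(w_2)$.

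Fix a small $\delta>0$. By flatness, the part of $S_i(t)$ outside $B(w_1,\delta|w_1-\theta|)$ is at distance $r_i\ge\delta y_i/(2\eps)$ from $w_1$. Ordinary Brownian motion from $w_1$ travels a distance $r_i$ before hitting $\R$ with probability at most $Cu(w_1)/r_i$. So the conditioned motion hits that part with probability at most $Cy_i/r_i\le C\eps/\delta$. Given $w_1$, we therefore have $\chi(w_2)\ge(1-C\delta-C\eps^2)\chi(w_1)$ with probability at least $1-C\eps/\delta$. Consequently
\[
\int\chi f^\circ d\mu\ge(1-C\delta-C\eps/\delta)\,\Gamma^\circ .
\]
Finally, $\chi\ge c/\delta^2$ on the slits within $B(\theta,\delta)$, and $e^I$ has mass at most $C/\delta$ outside this disk. Hence
\[
\int f^\circ d\mu=\int u\,de^I\le C\delta^2\Gamma^\circ+Cy^*/\delta .
\]
Insert these two bounds in \eqref{E:mu}, and choose first $\delta$ and then $\eps$.
\end{proof}

Fix $\alpha_1\in(0,1)$ with $\alpha_1>1-4/\kappa$. If $\kappa\le8/3$, fix also $\alpha_2=-1/4>1-4/\kappa$. Let $\eps_0$ be so small that Lemma \ref{L:tips} holds for these exponents and, if $\kappa>8/3$, Lemma \ref{L:nu} holds.

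\begin{proposition}\label{P:flat}
Let $T_1\le T_2\le\tau$ be stopping times, and suppose that the slits in $I$ are $\eps_0$-flat on $[T_1,T_2)$. Suppose also that either $I$ contains all the slits, or $T_2<\infty$ and the other slits stay at distance at least $\rho>0$ from $\theta$. Then $\bP$ is almost surely bounded on $[T_1,T_2)$.
\end{proposition}

\begin{proof}
It is enough to show that $\int_{T_1}^{T_2}\Gamma\,dt<\infty$. We use the fact that a continuous local martingale converges on the event that it is bounded on one side.

Let $\kappa>8/3$. By Lemma \ref{L:est}(ii), the error terms in Lemma \ref{L:nu} have a finite integral. Since $\nu$ is bounded, its martingale part is bounded above and so converges. Hence $\int\Gamma\,dt<\infty$.

Let $\kappa\le8/3$, and put $a=1/4$. The positive process $d_+^{-a}+d_-^{-a}$ has drift at most $-cd^{-2-a}+C$, where $C$ may depend on $\rho$. This follows from Lemma \ref{L:tips} when $d$ is small, and from Lemma \ref{L:est}(i) otherwise. Multiplying the process by $e^{-c't}$ and arguing as before, we get
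\[
\int_{T_1}^{T_2} e^{-c't}d^{-2-a}dt<\infty\qquad\text{for every }c'>0 .
\]
On the other hand $f_j\le Cy_j/d^2$ and $\sum_jy_jq_j\le\min(1,Cy^*/d)$. Hence $\Gamma\le C(y^*)^ad^{-2-a}$, and Lemma \ref{L:est}(ii) finishes the proof.
\end{proof}

\section{The boundary of moduli space}

Call $S_j(t)$ \emph{visible} if $y_j\ge\eps_0d_j$. A visible slit need not be exposed, since other slits may be much closer to $\theta$. The next result removes this obstacle.

\begin{proposition}\label{P:visible}
There is $c>0$ such that, for every stopping time $T$, we have $\PP(\G\mid\F_T)\ge c$ on the event that $T<\tau$ and some slit is visible at time $T$.
\end{proposition}

\begin{proof}
Let $S_j$ be visible at time $T$. Put $\rho=y_j(T)$ and $I=\{i:d_i(T)<\rho/4\}$, so that $j\notin I$. We use induction on $|I|$. If $I$ is empty, $S_j$ is $A$-exposed for a fixed $A$, and Proposition \ref{P:capture} applies.

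Otherwise, let $\delta'\ll\delta$ be small constants, and run the process from $T$ until the first time $T'$ at which one of the following happens:
\begin{enumerate}
\item[(1)] $d\ge\delta'\rho$;
\item[(2)] a slit in $I$ is visible;
\item[(3)] the time $\tau$ is reached;
\item[(4)] $\int_T^tdt/d$ or $\sqrt\kappa\,|B_t-B_T|$ reaches $\delta\rho$.
\end{enumerate}
Then $T'-T\le\delta\delta'\rho^2$. By Lemma \ref{L:est}(i), we can fix $\delta$ so that each tip moves by at most $\rho/16$ relative to $\theta$ before $T'$. The slits outside $I$ therefore stay at distance at least $\rho/8$ from $\theta$.

For small $\delta'$, Lemma \ref{L:tips} applies on $[T,T')$ with $\alpha=\alpha_1$. There $\Phi_\alpha$ changes by at most $C\rho^\alpha$. Conditionally on $\F_T$ we obtain
\[
\EE\int_T^{T'}\frac{dt}d\le(\delta'\rho)^{1-\alpha}\,\EE\int_T^{T'}d^{\alpha-2}dt\le C\delta'^{\,1-\alpha}\rho .
\]
By the inequalities of Markov and Doob, (4) has probability at most $C(\delta'^{\,1-\alpha}+\delta')/\delta$. Fix $\delta'$ so that this is less than $1/2$.

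In case (1), $S_j$ is $A$-exposed at $T'$, with $A$ depending only on $\eps_0$ and $\delta'$. So Proposition \ref{P:capture} applies. In case (2), the newly visible slit $S_i$ has $y_i\le y_i(T)<\rho/4$. All slits at distance less than $y_i/4$ from $\theta$ then belong to $I\setminus\{i\}$, and the induction hypothesis applies. In case (3), Proposition \ref{P:flat} shows that $\G_0$ holds almost surely. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The martingale $\PP(\G\mid\F_t)$ is continuous and tends to ${\bf 1}_\G$ as $t\nearrow\tau$. Choose stopping times $T_m<\tau$ increasing to $\tau$, and apply Proposition \ref{P:visible} at the first time after $T_m$ at which a slit is visible. It follows that, almost surely on $\G^c$, there is $m$ such that all slits are $\eps_0$-flat on $[T_m,\tau)$. But then $\G_0$ holds, by Proposition \ref{P:flat}. Hence $\PP(\G)=1$.

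\emph{The event $\G_0$.} By Proposition \ref{P:cap}, the curve is continuous on $[0,\tau]$ and does not meet $S$. If $\tau=\infty$, then $s^*=\infty$ and the curve tends to $0$ by \cite{L13}. This is $(a)$. If $\tau<\infty$, the hull at time $s^*$ meets $S$ although the curve does not. This is $(c)$.

\emph{The event $\G_j$.} Stop the process when $\int b^2ds$ reaches $M$ in the $j$-th annulus picture, apply Girsanov's theorem, and let $M\to\infty$. This shows that $\PP|_{\G_j}$ is absolutely continuous with respect to annulus $SLE_\kappa$. By \cite[Theorem 3.1]{Z06}, for every $\kappa>0$ the annulus $SLE_\kappa$ curve almost surely converges to a point of the inner boundary circle. The conformal map from the annulus onto $\D\setminus S_j$ is continuous up to the boundary. So $\gamma$ converges to a point of $S_j$. The compact set $\gamma[0,\tau]$ does not contain $0$, hence $s^*$ and $\tau$ are finite. This is $(b_j)$, and it has positive probability by Proposition \ref{P:capture}.

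\emph{The ranges of $\kappa$.} We use the standard phases of radial $SLE_\kappa$ \cite{RS,LSW,L05,L13}. For $\kappa\le4$ it is a simple curve inside the disk, so $s^*=\infty$ on $E$. For $\kappa>4$ every point other than $0$ enters the hull in finite time, so $s^*<\infty$. For $\kappa\ge8$ the hull equals the trace, so $\QQ(E)=0$. By Proposition \ref{P:cap}, it remains to show that $\QQ(E)>0$ for $\kappa<8$.

Take a smooth simple arc in $D$ from the starting point to $0$ that ends with a straight segment. Stop it at distance $r$ from $0$ and map it out. A fixed small circle about $0$ gives a crosscut separating $S$ from $0$ and from the tip. As $r\to0$, the harmonic measure of this crosscut from $0$ tends to $0$, and that of each side of the segment tends to $1/2$. So the image of $S$ shrinks to the boundary point opposite the image of the tip.

For $\kappa<8$, radial $SLE_\kappa$ almost surely misses the point opposite its start. Its trace is compact, so it misses a small neighbourhood of that point with probability at least $1/2$. Fix $r$ accordingly. With positive probability the driving function follows that of the stopped arc so closely that the curve avoids $S$ and the image of $S$ lies in this neighbourhood. The Markov property now gives $\QQ(E)>0$.
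\end{proof}

\begin{remark}
For $\kappa=6$ the drift in \eqref{E:W} vanishes, and Theorem \ref{T:main} reduces to known facts about $SLE_6$ through locality. We have not treated the chordal evolution, or the restriction question for $\kappa=8/3$ raised in \cite{BF04}.
\end{remark}

\end{document}
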